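\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}

\begin{document}

\title[A scalar equation for smooth deformations]{A scalar equation for smooth deformations of piecewise expanding unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Baladi and Smania which identifies the smooth deformations of a piecewise expanding $C^k$ unimodal map, $k\ge1$, with the families tangent to the horizontal directions. We show that the topological class is locally the zero set of one $C^k$ function, whose derivative is their functional $J$. Their theorem on the existence of deformations then follows from the implicit function theorem in the plane. In both results the regularity improves from $C^{k-1+Lip}$ to $C^k$.
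\end{abstract}

\maketitle

\section{Introduction}

A smooth path $t\mapsto f_t$ of dynamical systems is called a {\it smooth deformation} when all its members are topologically conjugate. For holomorphic and real-analytic maps, deformations are understood through holomorphic motions \cite{MSS}, \cite{L}, \cite{ALM}. For piecewise expanding unimodal maps of finite smoothness the theory is due to Baladi and Smania \cite{BS2}. Their main theorem says that the critical relations of a family are constant if and only if the family is a deformation, that the conjugacies then move smoothly, and that, under an expansivity assumption, this happens exactly when an explicit linear functional $J(f_t,\cdot)$ annihilates $\partial_tf_t$ for all $t$. Their second theorem produces deformations tangent to the vectors of $\ker J(f,\cdot)$, the {\it horizontal} directions.

The proof of the first theorem in \cite{BS2} builds the conjugacies by continuing a dense set of preperiodic points. It takes their smoothness in $t$ from \cite[Proposition 2.4]{BS1}, where it comes from inductive estimates and compactness, and it derives $J=0$ by a case analysis that uses continuity of $J$ in $f$. The second theorem needs in addition a study of the discontinuities of $J$, the integration of a line field which is only known to be continuous, and uniform bounds on the higher derivatives of approximating curves. Grotta-Ragazzo and Smania \cite{GS} later developed another method, for smoother but much more general piecewise expanding maps. It rests on transfer operators and on Osgood's uniqueness criterion.

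Here all these steps are replaced by one construction. We extend the two branches of $f_t$ to the real line, so that {\it every} symbol sequence $\omega$, admissible or not, codes a point $\pi_t(\omega)$. Being the fixed point of a contraction, $\pi_t$ is as smooth in $t$ as the family, whether or not there are bifurcations. Put
$$\Phi(t,\omega)=f_t(c)-\pi_t(\omega),$$
where $c$ is the critical point, and let $\kappa_t$ be the kneading sequence of $f_t$. In Section~3 we show that $J(f_t,\partial_tf_t)=(\partial_t\Phi)(t,\kappa_t)$ and that, for small $t$,
$$f_t\mbox{ is conjugate to }f_0\iff\Phi(t,\kappa_0)=0 .$$
The conjugacy is given by $\pi_t$ itself. Periodic, preperiodic and infinite critical orbits are handled together.

The characterization of deformations is Theorem~\ref{equiv} (Section~4), and the existence result is Theorem~\ref{create} (Section~5). We use nothing beyond calculus, the contraction principle and the implicit function theorem. Both theorems are obtained with $C^k$ in place of $C^{k-1+Lip}$. (A question of Yoccoz about this loss of regularity is recorded in \cite[\S2.1]{BS3}.) Theorem~\ref{create} also dispenses with two hypotheses of \cite{BS2}, namely $k\ge2$ and the ``goodness'' of $f$, which is a lower bound on the multipliers of a periodic critical point. One parenthetical estimate in the original statement of Theorem~\ref{equiv} needs a correction, which we give in Remark~\ref{bound}.

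Several ideas are borrowed. The map $\pi_t$ is the coding map of an iterated function system \cite{H}. The use of a function space to obtain conjugacies and their dependence on parameters is classical for Anosov systems \cite{Mo}, \cite{LMM}. For skew tent maps, $\Phi$ is essentially the auxiliary series of Buczolich and Keszthelyi \cite{BK1}, \cite{BK2}, which vanishes on curves of constant kneading sequence and is a relative of the kneading determinant \cite{MT}. Galeeva, Martens and Tresser \cite{GMT} also placed topological classes of piecewise affine maps inside analytic hypersurfaces. The step we add is the opposite inclusion, Proposition~\ref{zeros}. Its proof adapts the familiar growth argument for short intervals, as found in \cite[Proposition 2.1]{BS2}. Finally, our proof that horizontal families do not bifurcate is a shortened form of the one in \cite{BS2}, and the idea of using equicontinuity of the critical orbit is theirs.

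\section{Preliminaries}

We work in the setting of \cite{BS2}. Let $I=[-1,1]$, $c=0$, $I_-=[-1,c]$, $I_+=[c,1]$ and $\nat=\{0,1,\dots\}$. Fix an integer $k\ge1$. The Banach space $\BB^k$ consists of the continuous functions $f\colon I\to\real$ with $f(-1)=f(1)$ whose restrictions to $I_\pm$ are $C^k$. Its norm $|f|_k$ is the larger of the two $C^k$ norms, and $|\cdot|_0$ always denotes a supremum norm. We write $\BB^k_0$ for the subspace of functions vanishing at $\pm1$.

A {\it piecewise expanding $C^k$ unimodal map} is an $f\in\BB^k$ with
$$f(\pm1)=-1,\qquad f(c)\le1,\qquad Df>1\mbox{ on }I_-,\qquad Df<-1\mbox{ on }I_+ .$$
These maps form the set $\UU^k$. They satisfy $f(I)\subset I$, $f(c)>c$ and $\lambda_f:=\min|Df|>1$. A {\it $C^k$ family} in $\UU^k$ is a $C^k$ map $t\mapsto f_t\in\BB^k$ with values in $\UU^k$. A {\it conjugacy} from $f$ to $g$ is a homeomorphism $h$ of $I$ with $h\circ f=g\circ h$.

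We call $f$ {\it $\epsilon$-expansive} if each nondegenerate interval has a forward image of length greater than $\epsilon$, and {\it stably $\epsilon$-expansive} if this holds for all maps in a neighborhood of $f$ in $\UU^1$.

Let $p$ be the prime period of $c$, with $p=\infty$ if $c$ is not periodic. For bounded $v\colon I\to\real$ set
$$J(f,v)=\sum_{0\le i<p}\frac{v(f^i(c))}{Df^i(f(c))}.$$

Let $\Sigma=\{-,0,+\}^{\nat}$, with the product topology and the shift $\sigma$. For a map $f_t\in\UU^k$, the critical orbit, the {\it itinerary} of $x$ and the {\it kneading sequence} are
$$c_n(t)=f_t^n(c),\qquad \iota_t(x)=(\sgn f_t^n(x))_{n\in\nat}\in\Sigma,\qquad \kappa_t=\iota_t(f_t(c)).$$
The set of {\it critical relations} is $R_t=\{(i,j)\in\nat^2\colon i<j,\ c_i(t)=c_j(t)\}$.

\begin{lem}\label{easy}
\mbox{}
\begin{itemize}
\item[A.] Conjugate maps in $\UU^k$ have the same critical relations and the same kneading sequence.
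\item[B.] Let $f_t$ be a continuous path in $\UU^k$, defined on an interval $V$. If each set $P_n=\{t\in V\colon c_n(t)=c\}$, $n\ge1$, is either empty or all of $V$, then $\kappa_t$ is constant.
\end{itemize}
\end{lem}

\begin{proof}
A conjugacy fixes $c$, the only point where the maps are not locally injective. It also fixes $-1$, their only fixed endpoint, so it is increasing. This gives A. In B, the sign of each $c_n(t)$ is constant by the intermediate value theorem.
\end{proof}

\section{The functional $J(f,\cdot)$ as a derivative}\label{core}

In this section $f_0\in\UU^k$, and $t\mapsto f_t\in f_0+\BB^k_0$ is a $C^k$ map defined near the origin of $\real$ or of $\real^2$. We allow $f_t(c)>1$ for $t\ne0$.

\subsection{The coding map and the twisted cohomological equation}

Extend the branches $f_0|_{I_\pm}$ to $C^k$ maps $f_{0,\pm}\colon\real\to\real$ with $\inf|Df_{0,\pm}|>1$. For $u\in\BB^k$, continue $u|_{I_\pm}$ to $\real$ by its Taylor polynomials of order $k$ at the endpoints of $I_\pm$, and multiply by a fixed smooth compactly supported function equal to $1$ on $I$. The result $E_\pm u$ is linear in $u$, and its $C^k$ norm is $O(|u|_k)$. Hence
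$$f_{t,\pm}=f_{0,\pm}+E_\pm(f_t-f_0)$$
extends $f_t|_{I_\pm}$ and is $C^k$ in $(t,x)$. Fix $\lambda>1$ and an open ball $U$ around the origin such that $|Df_{t,\pm}|\ge\lambda$ on $\real$ for $t\in U$. From now on all parameters belong to $U$. The three maps
$$\psi_{t,-}=f_{t,-}^{-1},\qquad\psi_{t,+}=f_{t,+}^{-1},\qquad\psi_{t,0}\equiv c$$
are $\lambda^{-1}$-contractions of $\real$, and they are $C^k$ in $(t,x)$.

\begin{pro}\label{coding}
For each $t\in U$ there is a unique $\pi_t\in C(\Sigma)$ such that
\begin{equation}\label{fix}
\pi_t(\omega)=\psi_{t,\omega_0}(\pi_t(\sigma\omega)),\qquad\omega\in\Sigma .
\end{equation}
The map $t\mapsto\pi_t\in C(\Sigma)$ is $C^k$. If $f_t\in\UU^k$, then $\pi_t\circ\iota_t=\id$.
\end{pro}

\begin{proof}
Define $T\colon U\times C(\Sigma)\to C(\Sigma)$ by $T(t,u)(\omega)=\psi_{t,\omega_0}(u(\sigma\omega))$. The derivatives of order at most $k$ of $(t,x)\mapsto\psi_{t,\omega_0}(x)$ are uniformly continuous on compact sets, so the remainders in Taylor's formula are uniform in $\omega$. Thus $T$ is $C^k$, and its derivatives are computed pointwise. Since $\|\partial_uT\|\le\lambda^{-1}$, the map $T(t,\cdot)$ has a unique fixed point $\pi_t$, and $\id-\partial_uT$ is invertible. By the implicit function theorem, $\pi_t$ is $C^k$ in $t$.

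If $f_t\in\UU^k$, then $x=\psi_{t,\sgn x}(f_t(x))$ for all $x\in I$. Comparing with (\ref{fix}), we see that the bounded function $e=|\pi_t\circ\iota_t-\id|$ satisfies $e\le\lambda^{-1}e\circ f_t$. So $e=0$.
\end{proof}

Define $\Phi\colon U\times\Sigma\to\real$ by
$$\Phi(t,\omega)=f_t(c)-\pi_t(\omega).$$
This function and its $t$-derivatives up to order $k$ are continuous in $(t,\omega)$.

Let $\partial$ be a partial derivative in the parameter, always taken with $\omega$ fixed. Suppose that $f_t\in\UU^k$, and put $v_t=\partial f_t$ and $\alpha_t=(\partial\pi_t)\circ\iota_t$. Equation (\ref{fix}) says that $\pi_t(\omega)=c$ if $\omega_0=0$, and that $\pi_t(\sigma\omega)=f_{t,\omega_0}(\pi_t(\omega))$ otherwise. Differentiating, and then substituting $\omega=\iota_t(x)$, we find that the bounded function $\alpha_t$ solves the {\it twisted cohomological equation}
\begin{equation}\label{tce}
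\alpha_t(c)=0,\qquad\alpha_t(f_t(x))=v_t(x)+Df_t(x)\,\alpha_t(x)\quad(x\ne c).
\end{equation}

\begin{pro}\label{deriv}
If $f_t\in\UU^k$, then
$$\Phi(t,\kappa_t)=0\qquad\mbox{and}\qquad(\partial\Phi)(t,\kappa_t)=v_t(c)-\alpha_t(f_t(c))=J(f_t,v_t).$$
\end{pro}

\begin{proof}
Only the last equality is not immediate. Write $c_i=c_i(t)$. For finite $n$ with $1\le n\le p$, iteration of (\ref{tce}) gives
$$\alpha_t(c_1)=-\sum_{i=1}^{n-1}\frac{v_t(c_i)}{Df_t^i(c_1)}+\frac{\alpha_t(c_n)}{Df_t^{n-1}(c_1)} .$$
The last term vanishes for $n=p$ if $p<\infty$, and tends to zero otherwise.
\end{proof}

\subsection{Zeros of $\Phi$ and conjugacies}

Fix $N$ with $\lambda^N\ge3$. For $f_s\in\UU^k$ let
$$\rho_s=\min\{|c_n(s)|\colon 1\le n\le N,\ c_n(s)\ne c\}>0 .$$

\begin{pro}\label{zeros}
Suppose that $f_s\in\UU^k$, that $2|\pi_t-\pi_s|_0<\rho_s$, and that $\Phi(t,\kappa_s)=0$. Then $f_t\in\UU^k$, and $h=\pi_t\circ\iota_s$ is a conjugacy from $f_s$ to $f_t$.
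\end{pro}

\begin{proof}
Write $f=f_s$. We have $h(c)=c$, and $|h-\id|_0<\rho_s/2$ because $\pi_s\circ\iota_s=\id$. Moreover
\begin{equation}\label{semi}
h=\psi_{t,\pm}\circ h\circ f\quad\mbox{on the {\it closed} interval }I_\pm .
\end{equation}
Away from $c$ this is (\ref{fix}). At $c$ it says that $h(f(c))=f_t(c)$, which is the hypothesis $\Phi(t,\kappa_s)=0$.

By (\ref{semi}), the bounded function $e(x)=\limsup_{y\to x}|h(y)-h(x)|$ satisfies $e\le\lambda^{-1}e\circ f$. So $e=0$ and $h$ is continuous. Also $h(-1)$ is the fixed point $-1$ of $\psi_{t,-}$, and $h(1)=\psi_{t,+}(-1)=1$.

We show that $h$ is strictly increasing. For $Q=[x,y]\subset I$ with $x<y$, put $d(Q)=h(x)-h(y)$, and call $Q$ {\it bad} if $d(Q)\ge0$. Since $|h-\id|_0<\rho_s/2$, bad intervals are shorter than $\rho_s$. If $Q$ is bad and lies in $I_-$ or in $I_+$, then by (\ref{semi}) its image is bad, with $d(f(Q))\ge\lambda d(Q)$ and $|f(Q)|\ge\lambda|Q|$. So each bad $Q$ has a first iterate $Q^*=f^n(Q)$, $n\ge0$, which contains $c$ in its interior. This iterate is bad, and
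$$d(Q^*)\ge\lambda^nd(Q),\qquad|Q^*|\ge\lambda^n|Q| .$$
If $c$ is an endpoint of $Q$, then $c_n(s)$ is an endpoint of $Q^*$, so that $0<|c_n(s)|<\rho_s$. In that case $n>N$, and $\lambda^n\ge3$.

Given a bad interval $Q$, cut $Q^*$ at $c$ into two pieces $Q_1$ and $Q_2$. Then $d(Q_1)+d(Q_2)=d(Q^*)$. The piece $Q_i$ with the larger value of $d$ is bad, and $d(Q_i^*)\ge\frac32d(Q)$. Since $d$ is bounded, it must vanish on all bad intervals, that is, $d\le0$ on all intervals. But then $d(Q_1)=d(Q_2)=0$, so both pieces are bad, and the longer one satisfies $|Q_i^*|\ge\frac32|Q|$. Since lengths are bounded too, there is no bad interval.

Thus $h$ is an increasing homeomorphism of $I$ which preserves $I_-$ and $I_+$, and (\ref{semi}) becomes $f_t\circ h=h\circ f$. In particular $f_t(c)\le1$, so $f_t\in\UU^k$.
\end{proof}

\section{Families without bifurcations}

We now prove \cite[Theorem 1]{BS2}. As there, each property is required to hold for all $t$ in some open interval around $0$.

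\begin{thm}[Characterization of deformations]\label{equiv}
Let $k\ge1$, let $f_t$ be a $C^k$ family in $\UU^k$, and put $v_t=\partial_tf_t$. The following are equivalent.
\begin{itemize}
\item[A.] $R_t=R_0$.
\item[B.] There is a conjugacy $h_t$ from $f_0$ to $f_t$.
\item[C.] There are conjugacies $h_t$ from $f_0$ to $f_t$ such that $t\mapsto h_t\in C(I)$ is $C^k$. In particular $(x,t)\mapsto h_t(x)$ is continuous and, on each compact subinterval $Q$ of parameters, the functions $t\mapsto h_t(x)$, $x\in I$, form a bounded subset of $C^k(Q)$, hence of $C^{k-1+Lip}(Q)$.
\end{itemize}
They imply
\begin{itemize}
\item[D.] $J(f_t,v_t)=0$.
\end{itemize}
If $f_0$ is stably $\epsilon$-expansive for some $\epsilon>0$, then all four properties are equivalent.
\end{thm}

Clearly C implies B. By Lemma~\ref{easy}, B implies A, and A implies
\begin{itemize}
\item[K.] $\kappa_t=\kappa_0$,
\end{itemize}
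because $t\in P_n$ means that $(0,n)\in R_t$. Two steps remain.

\begin{proof}[Proof that K implies C and D]
By K and Proposition~\ref{deriv} we have $\Phi(t,\kappa_0)=0$ for all small $t$. Differentiating this identity gives $J(f_t,v_t)=0$. By Proposition~\ref{zeros}, $h_t=\pi_t\circ\iota_0$ is a conjugacy for small $t$. It is $C^k$ in $t$ for the supremum norm, because $\pi_t$ is.
\end{proof}

\begin{proof}[Proof that D implies K, for stably $\epsilon$-expansive $f_0$]
Choose an open interval $V\ni0$ on which D holds, each $f_t$ is $\epsilon$-expansive, and $|\partial_t\pi_t|_0$ is bounded by a constant $\Lambda$. We claim that each $c_n$ is differentiable on $V$, with
$$c_n'(t)=\alpha_t(c_n(t)).$$
This holds for $n=0$. Assume it for $n$, and fix $t$. If $c_n(t)\ne c$, the chain rule and (\ref{tce}) give the claim for $n+1$. If $c_n(t)=c$, then $c_n'(t)=0$. The maps $f_u$ with $u$ near $t$ are uniformly Lipschitz, so $c_{n+1}(u)=f_u(c)+o(u-t)$. Hence $c_{n+1}'(t)=v_t(c)$, which equals $\alpha_t(c_{n+1}(t))$ by D and Proposition~\ref{deriv}. The claim follows, and so all the $c_n$ are $\Lambda$-Lipschitz on $V$.

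Suppose that $c$ has prime period $p<\infty$ for $f_s$, with $s\in V$. For $t\in V$ and $j\in\mathbb{Z}/p\mathbb{Z}$, let $H_j$ be the closed convex hull of $\{c_n(t)\colon n\equiv j \bmod p\}$. It lies within distance $\Lambda|t-s|$ of $c_j(s)$. So, for $t$ close to $s$, every $H_j$ is shorter than $\epsilon$, and only $H_0$ contains $c$. The extreme values of $f_t$ on $H_j$ are taken at the endpoints or, if $j=0$, at $c=c_0(t)$. Therefore $f_t(H_j)\subset H_{j+1}$. By $\epsilon$-expansivity $H_0$ is a point, so $c_p(t)=c$.

This shows that each of the closed subsets $P_n$ of $V$ is also open. Lemma~\ref{easy}.B now gives K.
\end{proof}

\begin{rem}[The size of the derivatives in C]\label{bound}
Let $M_t=\max_{0\le i\le k}|\partial_t^if_t|_k/(1-\lambda_{f_t}^{-1})$, so that $M_t\ge1$. With constants $C_j$ depending only on $j$, we have
\begin{equation}\label{est}
|\partial_th_t|_0\le\frac{|v_t|_0}{\lambda_{f_t}-1},\qquad|\partial_t^jh_t|_0\le C_jM_t^{2j-1}\quad(1\le j\le k).
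\end{equation}
Indeed, $\partial_t^jh_t(c)=0$, and differentiating $h_t\circ f_0=f_t\circ h_t$ away from $c$ gives
$$(\partial_t^jh_t)\circ f_0-(Df_t\circ h_t)\,\partial_t^jh_t=F_j,\qquad\mbox{so that}\qquad|\partial_t^jh_t|_0\le\frac{|F_j|_0}{\lambda_{f_t}-1}.$$
Here $F_1=v_t\circ h_t$, and $F_j$ is a universal sum of terms $(\partial_t^aD^mf_t)\circ h_t\cdot\prod_{i=1}^m\partial_t^{j_i}h_t$ with $1\le j_i<j$, $a+\sum j_i=j$ and $2a+m\ge2$. Since $\sum(2j_i-1)\le2j-2$, we get (\ref{est}) by induction.

A parenthesis in \cite[Theorem 1.C]{BS2} bounds the $C^{k-1+Lip}(Q)$ diameter of the functions $t\mapsto h_t(x)$ by a universal multiple of $\sup_Q|f_t|_k/(1-\lambda_{f_t}^{-1})$. This cannot hold literally: replacing $f_t$ by $f_{rt}$ and $Q$ by $Q/r$ leaves that quantity unchanged and multiplies $\partial_th_t$ by $r$. Derivatives in $t$ have to enter, as they do in (\ref{est}). The first inequality in (\ref{est}) gives the estimate that is used in \cite[Section 5]{BS2}.

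A bound linear in $M_t$ also fails when $k=2$. Take $f_0(c)=1$, $\frac32\le|Df_0|\le3$, a fixed point at $q=\frac13$, and $|f_0|_2=|D^2f_0(q)|=r$ large. Fix $v\in\BB_0^2$ with $v(c)=0$ and $v=1$ near $q$. The family $f_0+rtv$ satisfies K and has $M_0=O(r)$, while $|\partial_t^2h_t(q)|=r^3/|1-Df_0(q)|^3$ at $t=0$.
\end{rem}

\section{Constructing and approximating deformations in a horizontal direction}

The next statement contains \cite[Theorem 2]{BS2}. Its proof does not use Theorem~\ref{equiv}.

\begin{thm}\label{create}
Let $k\ge1$, let $f\in\UU^k$, and let $w\in\BB^k_0$ satisfy $J(f,w)\ne0$. Let $f_t$ be a $C^k$ path in $f+\BB^k_0$ (for instance a $C^k$ family in $\UU^k$) with $f_0=f$ and $\partial_tf_t|_{t=0}=v$. Then, for some $\delta>0$, there is exactly one continuous function $b\colon(-\delta,\delta)\to\real$ with $b(0)=0$ such that all the maps
$$\tilde f_t=f_t+b(t)w$$
are conjugate to $f$. The function $b$ is $C^k$, the maps $\tilde f_t$ form a $C^k$ family in $\UU^k$, and $b'(0)=-J(f,v)/J(f,w)$. In particular $\partial_t\tilde f_t|_{t=0}=v$ if $J(f,v)=0$.

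Moreover, there are $C^k$ functions $b_n$, converging to $b$ in the $C^k$ norm on $(-\delta,\delta)$, such that each map $g_{t,n}=f_t+b_n(t)w$ belongs to $\UU^k$, is conjugate to $g_{0,n}$, and has a periodic critical point.
\end{thm}

\begin{proof}[Proof of existence and regularity]
Apply Section~\ref{core} to $f_{(t,\theta)}=f_t+\theta w$, and write $\kappa=\kappa_{(0,0)}$ and $\rho=\rho_{(0,0)}$. By Proposition~\ref{deriv}, at the point $(0,0,\kappa)$ we have
$$\Phi=0,\qquad\partial_t\Phi=J(f,v),\qquad\partial_\theta\Phi=J(f,w)\ne0 .$$
Choose first a small $\eta>0$, and then a small $\delta>0$ and a small neighborhood $W$ of $\kappa$ in $\Sigma$. With $S=[-\delta,\delta]\times[-\eta,\eta]\subset U$, we can arrange that
\begin{itemize}
\item[-] $4|\pi_z-\pi_{z'}|_0<\rho$ for all $z,z'\in S$,
\item[-] $\partial_\theta\Phi\ne0$ on $S\times W$,
\item[-] $\Phi(t,\eta,\omega)\,\Phi(t,-\eta,\omega)<0$ for $|t|\le\delta$ and $\omega\in W$.
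\end{itemize}
Then $\Phi(t,\cdot,\omega)$ has exactly one zero $\beta(t,\omega)$ in $(-\eta,\eta)$, and this zero is continuous in $(t,\omega)$. It is $C^k$ in $t$ by the implicit function theorem. Differentiating $\partial_t\beta=-\partial_t\Phi/\partial_\theta\Phi$ shows that $\partial_t^j\beta$ is continuous on $[-\delta,\delta]\times W$ for all $j\le k$.

Set $b=\beta(\cdot,\kappa)$. Then $b(0)=0$ and $b'(0)=-J(f,v)/J(f,w)$. By Proposition~\ref{zeros}, each $\tilde f_t$ belongs to $\UU^k$ and is conjugate to $f$.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $\bar b$ be another such function. The set where $\bar b=b$ is closed in $(-\delta,\delta)$ and contains $0$. Near any of its points we have $|\bar b(t)|<\eta$. There $f_{(t,\bar b(t))}$, being conjugate to $f$, lies in $\UU^k$ and has kneading sequence $\kappa$. So $\Phi(t,\bar b(t),\kappa)=0$, that is, $\bar b(t)=b(t)$. The set is therefore also open, and $\bar b=b$.
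\end{proof}

\begin{proof}[Construction of $g_{t,n}$]
If $c$ is periodic for $f$, take $b_n=b$. Assume that it is not. For small $\theta\ne0$ with $\theta w(c)\le0$, the segment from $f$ to $f+\theta w$ lies in $\UU^k$. Its endpoints have different kneading sequences, since $\Phi(0,\theta,\kappa)\ne0$. By Lemma~\ref{easy}.B, some map on the segment has a periodic critical point. We obtain in this way parameters $z_n=(0,\theta_n)\to(0,0)$ such that $f_{z_n}\in\UU^k$ has a periodic critical point.

Since $f^i(c)\ne c$ for all $i\ge1$, we have $\kappa_{z_n}\to\kappa$ and $\rho_{z_n}\to\rho$. After discarding finitely many terms, $\kappa_{z_n}\in W$ and $\rho_{z_n}>\rho/2$. Put $b_n=\beta(\cdot,\kappa_{z_n})$. Then $b_n(0)=\theta_n$, and $b_n\to b$ in $C^k$ by the continuity of the $\partial_t^j\beta$. Proposition~\ref{zeros}, with $s=z_n$, shows that $g_{t,n}$ belongs to $\UU^k$ and is conjugate to $f_{z_n}=g_{0,n}$.
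\end{proof}

\begin{cor}
Let $k\ge1$ and $f\in\UU^k$. Every $v\in\BB^k_0$ with $J(f,v)=0$ is tangent to a $C^k$ deformation of $f$ in $\UU^k$. Every $C^k$ deformation of $f$ in $\UU^k$ is, near $t=0$, a $C^k$ limit of deformations with periodic critical point.
\end{cor}

\begin{proof}
Let $w\colon I\to[0,1]$ be a smooth bump function with $w(c)=1$. As its support shrinks to $c$ we have $J(f,w)\to1$, so we may assume that $w\in\BB_0^k$ and $J(f,w)\ne0$. For the first claim, use Theorem~\ref{create} with $f_t=f+tv$. For the second, use it with the given deformation, for which uniqueness forces $b=0$.
\end{proof}

\end{document}
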